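\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,caption}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\cw}{\textnormal{\textsc{Cell-Weights}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Near-Optimal $2$-Regret\\ in Adversarial Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar, Fiat and Fusco proved that in sequential bilateral trade with adversarial
valuations, a learner that posts two prices and sees only whether the trade
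happened can keep its $2$-regret below $5T^{3/4}\sqrt{\log T}$. We give a short
proof from first principles, consisting of one identity, one inequality and one
telescoping sum. The proof yields the stronger bound $5T^{2/3}(\ln T)^{1/3}$. This
matches their $\Omega(T^{2/3})$ lower bound up to the logarithmic factor, and so
determines the exponent that they left open.
\end{abstract}

\section{Introduction}

In bilateral trade, an intermediary faces a seller who values a good at $s$ and a
buyer who values it at $b$, and knows neither number. It offers $p$ to the seller
and asks $q$ from the buyer, with $p\le q$ so that it never runs a deficit. If
both accept, social welfare rises by $b-s$, the \emph{gain from trade}. No
truthful, individually rational and budget balanced mechanism can carry out every
beneficial trade \citep{MS83}, so one compares with the best fixed price instead.

We consider the sequential problem of \citet{CCCFL21}, in which $T$ pairs of agents
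arrive one after another and an adversary picks their valuations. Sublinear regret
is impossible here. \citet{AFF24} therefore studied the $\alpha$-regret
\citep{KKL09}, which is the gain of the best fixed price minus $\alpha$ times the
expected gain of the learner. They showed that it grows linearly for every
$\alpha<2$, even if the valuations are disclosed after each step. Their main
positive result (Theorem~5 there) says that $\alpha=2$ is attainable from a single
bit of feedback per step, with $2$-regret at most $5T^{3/4}\sqrt{\log T}$. This is
the theorem we reprove, using a different algorithm.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Lower bound & $T^{2/3}/288$ & \citet[Theorem~6]{AFF24}\\
Earlier upper bound & $5\,T^{3/4}\sqrt{\log T}$ & \citet[Theorem~5]{AFF24}\\
New upper bound & $5\,T^{2/3}(\ln T)^{1/3}$ & Theorem~\ref{thm:main}\\
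\bottomrule
\end{tabular}
\caption{The $2$-regret with two prices and one or two bits of feedback.}
\label{tab:results}
\end{table}

\subsection{Overview of the results}

\begin{itemize}
\item We give an algorithm with one parameter whose $2$-regret, with two prices and
one-bit feedback, is at most $5T^{2/3}(\ln T)^{1/3}$ (Theorem~\ref{thm:main}). This
implies the theorem of Azar, Fiat and Fusco, including its constant. The only
outside facts used are $\ln z\le z-1$ and $e^x\le 1+x+x^2$ for $x\in[0,1]$.
\item Together with their lower bound, which we quote but do not use in any proof,
the theorem shows that the minimax $2$-regret is $\widetilde\Theta(T^{2/3})$
(Table~\ref{tab:results}). To our knowledge, the gap between the exponents $2/3$
and $3/4$ had remained open.
\end{itemize}
For completeness, we also recall why the factor $2$ is necessary
(Proposition~\ref{prop:two}).

\subsection{Technical challenges}

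The original proof has four parts: a discretization claim, an estimator with two
branches, a decomposition of time into blocks with randomly placed exploration
steps, and an imported regret bound for prediction with experts. Two observations
let us replace them with one direct calculation.

\paragraph{From prices to cells}
The gain from trade is discontinuous, so every point of a grid may be far worse
than the best price. We put weights on the $K$ \emph{cells} of the grid, and credit
each cell with the best gain of any price in it. The cell containing the best price
then loses nothing to rounding. This credit is also exactly the probability of a
trade at a simple random pair of prices (Lemma~\ref{lem:probe}).

\paragraph{The factor $2$ pays for the noise}
To exploit a cell, the learner posts one of its endpoints at random. This can halve
the credit, but only in the two cells at the ends of the interval $[s,b]$. In each
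cell between them both endpoints trade, so the factor $2$ is spare, and we spend it
on the noise of the weight updates. Only two cells then leave any noise unpaid, and
it is small if heavier cells are explored more often. A single inequality
(Lemma~\ref{lem:cells}) thus controls both rounding and noise. This is the new step,
and it is also the source of the better exponent.

\subsection{Related work}

\paragraph{Budget balance at every step}
The closest work is \citet{AFF24}. We take from it the idea that the two grid
neighbours of a price recover half of its gain, and the idea of measuring gain from
trade by posting a uniformly random price (see also \citealp{CCCFL21}). For smoothed
adversaries, \citet{CCCFL23} replace the blocks by uniform exploration at random
steps, in an algorithm called Blind-Exp3. Combining it with the discretization
claim of Azar, Fiat and Fusco is the shortest earlier route to their rate that we
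know. That route still needs the discretization claim, the estimator and a separate
variance bound, and it stops at $\widetilde O(T^{3/4})$. Our algorithm has the same
alternation of exploring and exploiting.

\paragraph{Global budget balance}
\citet{BCCF24} allow temporary deficits. They dominate all the prices of a cell by
offering its right end to the seller and its left end to the buyer, and they
estimate the gain of this pair with a small bias. Our credit is essentially that
gain, and our probe is an unbiased, budget balanced variant of their estimator.
\citet{Jin26} runs exponential weights on the same pairs when one valuation is
revealed. \citet{MST26} also estimate an upper bound on the gain of all prices in
an interval, for i.i.d.\ valuations. We therefore claim no novelty for scoring
cells optimistically.

\paragraph{Online learning with partial feedback}
The logarithmic potential, importance weighting, and the mixing of the weights with
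the uniform distribution all come from Exp3 \citep{ACFS02}. The saving from having
only two noisy cells resembles the one for bandits with sparse gains \citep{KP16}.

\section{Preliminaries}

An oblivious adversary fixes valuations $(s_t,b_t)\in[0,1]^2$ for $t=1,\dots,T$. At
step $t$ the learner chooses, possibly at random, a seller price $p_t$ and a buyer
price $q_t$ with $0\le p_t\le q_t\le 1$. A trade occurs if $s_t\le p_t$ and
$q_t\le b_t$. Under \emph{one-bit feedback} the learner is told whether a trade
occurred and nothing else.

Let $I_t=[s_t,b_t]$ and let $\ell_t$ be its length. If $s_t>b_t$, then
$I_t=\emptyset$ and $\ell_t=0$. The gain from trade is
\[
  \gft_t(p,q)=\ell_t\cdot\ind{s_t\le p\le q\le b_t},
  \qquad \gft_t(p):=\gft_t(p,p).
\]
Since $\gft_t(p,q)\le\gft_t(p)$, the best fixed pair of prices can be taken to be a
single price. The $\alpha$-regret of an algorithm $\A$ is therefore
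\[
  R_T^\alpha(\A)=\sup_{(s_t,b_t)_{t\le T}}\left\{
  \max_{p\in[0,1]}\sum_{t=1}^T\gft_t(p)
  -\alpha\sum_{t=1}^T\E\bigl[\gft_t(p_t,q_t)\bigr]\right\}.
\]

\section{Partial Feedback}

\subsection{Upper bound on the $2$-regret with two prices and one bit}

Fix an integer $K\ge2$. Let $a_i=i/K$, and cover $[0,1]$ by the closed cells
$C_i=[a_{i-1},a_i]$ for $i=1,\dots,K$. The \emph{credit} of $C_i$ at step $t$ is
\[
  h_t(i)=\max_{p\in C_i}\gft_t(p)=\ell_t\cdot\ind{C_i\cap I_t\ne\emptyset}.
\]
To \emph{probe} $C_i$, draw $U$ uniformly from $[0,1]$ and post
\[
  p_t=\min\{U,a_i\},\qquad q_t=\max\{U,a_{i-1}\}.
\]
A probe is budget balanced because $p_t\le U\le q_t$.

\begin{lemma}\label{lem:probe}
A probe of $C_i$ at step $t$ results in a trade with probability $h_t(i)$.
\end{lemma}

\begin{proof}
The trade occurs if and only if $s_t\le U\le b_t$, $s_t\le a_i$ and
$a_{i-1}\le b_t$, that is, if and only if $U\in I_t$ and $C_i$ meets $I_t$.
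\end{proof}

The algorithm \cw{} raises the weight of a cell whenever a probe of that cell
trades. Its probing probabilities $\pi_t(i)$ sum to $2/K\le1$, so it is well
defined.

\begin{algorithm}[ht]
\caption*{\cw{} with parameter $K$}
\begin{algorithmic}[1]
\State Set $w_1(i)=1$ for $i=1,\dots,K$
\For{$t=1,\dots,T$}
  \State Let $W_t=\sum_i w_t(i)$ and, for each $i$,
  \[
    \mu_t(i)=\frac{w_t(i)}{W_t},\qquad
    \pi_t(i)=\frac{1+K\mu_t(i)}{K^2},\qquad
    x_t(i)=\frac1{1+K\mu_t(i)}
  \]
  \State Do exactly one of the following:
  \Statex \hspace{3em} with probability $\pi_t(i)$, probe $C_i$, and if it trades set
     $w_{t+1}(i)=w_t(i)\,e^{x_t(i)}$;
  \Statex \hspace{3em} with probability $1-2/K$, draw $i\sim\mu_t$ and post a uniformly
     random
  \Statex \hspace{4.5em} endpoint of $C_i$ to both agents
  \State Leave all other weights unchanged
\EndFor
\end{algorithmic}
\end{algorithm}

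Given the past, the expected gain of a step that does not probe is
\[
  G_t=\sum_{i=1}^K\mu_t(i)\,\frac{\gft_t(a_{i-1})+\gft_t(a_i)}2\in[0,1].
\]
The next lemma compares $G_t$ with the average credit. The term $x_t(i)$ on its left
side will account for the noise of the updates.

\begin{lemma}\label{lem:cells}
At every step,
$\displaystyle\sum_{i=1}^K\mu_t(i)\bigl(1+x_t(i)\bigr)h_t(i)\le 2G_t+\frac2K$.
\end{lemma}

\begin{proof}
We use $x_t(i)\le1$ and $\mu_t(i)x_t(i)\le1/K$. Only the cells that meet $I_t$
contribute to the left side, and these cells are consecutive. If there is at most
one, then $\ell_t\le1/K$ and the left side is at most $2/K$. Otherwise, $I_t$
contains every endpoint shared by two of them. Each inner cell then contributes
$2\mu_t(i)\ell_t$ to $2G_t$, and no more than that to the left side. Each of the two
outer cells contributes at least $\mu_t(i)\ell_t$ to $2G_t$, and at most
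$\mu_t(i)\ell_t+1/K$ to the left side.
\end{proof}

\begin{theorem}[Upper bound on the $2$-regret]\label{thm:main}
With two prices and one-bit feedback, for every integer $K\ge2$,
\begin{equation}\label{eq:main}
  R_T^2(\cw)\le K^2\ln K+\frac{6T}K.
\end{equation}
For $T\ge2$ and $K=\lceil\frac32(T/\ln T)^{1/3}\rceil$, the $2$-regret is at most
$5T^{2/3}(\ln T)^{1/3}$, and also at most $5T^{3/4}\sqrt{\ln T}$.
\end{theorem}

\begin{proof}
Fix the valuations, a best price $p^\star$, and a cell $C_j$ containing $p^\star$.
Write $\E_t$ for expectation given the first $t-1$ steps. By Lemma~\ref{lem:probe},
step $t$ multiplies the weight of $C_i$ by $e^{x_t(i)}$ with probability
$\pi_t(i)h_t(i)$, and otherwise leaves it unchanged. Since $\pi_t(i)x_t(i)=1/K^2$,
\[
  \E_t\ln\frac{w_{t+1}(j)}{w_t(j)}=\frac{h_t(j)}{K^2}\ge\frac{\gft_t(p^\star)}{K^2}.
\]
For the total weight, we apply $\ln z\le z-1$, then $e^x-1\le x(1+x)$ on $[0,1]$,
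and then Lemma~\ref{lem:cells}:
\begin{align*}
  \E_t\ln\frac{W_{t+1}}{W_t}
  &\le\sum_i\pi_t(i)h_t(i)\,\mu_t(i)\bigl(e^{x_t(i)}-1\bigr)\\
  &\le\frac1{K^2}\sum_i\mu_t(i)\bigl(1+x_t(i)\bigr)h_t(i)
  \le\frac1{K^2}\Bigl(2G_t+\frac2K\Bigr).
\end{align*}
Take expectations in both bounds and sum over $t$. As $w_1(j)=1$, $W_1=K$ and
$w_{T+1}(j)\le W_{T+1}$, we obtain
\begin{equation}\label{eq:potential}
  \sum_{t=1}^T\gft_t(p^\star)\le K^2\ln K+2\sum_{t=1}^T\E[G_t]+\frac{2T}K.
\end{equation}
Probes have nonnegative gain, so
$\E_t[\gft_t(p_t,q_t)]\ge(1-2/K)G_t\ge G_t-2/K$. Substituting this in
\eqref{eq:potential} proves \eqref{eq:main}.

It remains to check the constants. Put $y=(T/\ln T)^{1/3}>1$, so that
$K=\lceil3y/2\rceil\ge2$ and the first claimed bound is $5T/y$. The regret never
exceeds $T$, so we may assume $y>5$. This forces $\ln T>5$, because $T/\ln T<30$ on
$[2,e^5]$. Hence $K\le1.7y$ and $K^3\le5y^3\le T$, which gives
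\[
  K^2\ln K+\frac{6T}K\le3y^2\cdot\frac{\ln T}3+\frac{4T}y=\frac{5T}y.
\]
The second bound follows from the first when $T\ge3$, since then $\ln T\ge1$. For
$T=2$ it follows from $R_T^2\le T$.
\end{proof}

\subsection{Lower bound on the $\alpha$-regret for $\alpha<2$}

The following result is Theorem~1 of \citet{AFF24}. The proof is their
nested-interval argument, phrased with a finite set of prices.

\begin{proposition}[Lower bound on the $(2-\eps)$-regret]\label{prop:two}
For $\eps\in(0,1]$, every algorithm $\A$ has $R_T^{2-\eps}(\A)\ge\eps T/8$, even if
it sees $(s_t,b_t)$ after each step.
\end{proposition}

\begin{proof}
Let $\delta=\eps/16$, and start with $2^T$ distinct candidate prices in
$[\frac12-\delta,\frac12+\delta]$. At each step, let $c<d$ be the two middle
candidates and toss a fair coin. On heads, use the valuations $(0,c)$ and keep the
lower half of the candidates. On tails, use $(d,1)$ and keep the upper half. The
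last surviving candidate trades at every step and gains at least
$T(\frac12-\delta)$. The intervals $[0,c]$ and $[d,1]$ are disjoint, so the learner
gains at most $\frac T2(\frac12+\delta)$ in expectation. Some sequence therefore
has $(2-\eps)$-regret at least $T(\eps/4-2\delta)=\eps T/8$.
\end{proof}

\section{Discussion, Extensions, and Open Problems}

The proof of Theorem~\ref{thm:main} also covers approximation factors slightly
above $2$. For $\eps\in(0,1]$, put $\gamma=\eps/(4+2\eps)$ and probe $C_i$ with
probability $\gamma(1+K\mu_t(i))/K$. Then \eqref{eq:potential} holds with
$K/\gamma$ in place of $K^2$, and the learner's expected gain is at least
$(1-2\gamma)\sum_t\E[G_t]=\frac2{2+\eps}\sum_t\E[G_t]$. The $(2+\eps)$-regret is
thus at most $(K/\gamma)\ln K+2T/K$, which is $O(\sqrt{T\ln T/\eps})$ for the best
choice of $K$.

At $\alpha=2$, a factor of order $(\ln T)^{1/3}$ still separates the upper and lower
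bounds. It comes from the initial value $\ln K$ of the potential, and we do not know
whether it is necessary.

\end{document}
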